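\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\tilde{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\fp}{\mathfrak{p}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
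\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Frobenius lifts of surface singularities]{Frobenius lifts of surface singularities modulo $p^n$ and in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\tolerance=9999

\begin{abstract}
For every $n$, we determine the normal surface singularities with reduced boundary that lift to $W_n(k)$, or to $W(k)$, together with Frobenius. A singularity that lifts in this way modulo $p^2$ also lifts to $W(k)$, except for the $F$-pure rational double points of type $D_N$, $N\geq 5$, in characteristic two. These lift modulo $2^n$ exactly when $2^n$ divides $4(N-4)$. We also determine, for every $F$-pure surface singularity, which powers of Frobenius lift to characteristic zero when ramification is allowed.
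\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. We write $W_n(k)$ for the ring of Witt vectors of length $n$, and $W_\infty(k)=W(k)$. A normal variety $X$ with a reduced divisor $B$ is \textit{$F$-liftable over $W_n(k)$} if $X$, $B$, and the Frobenius morphism lift compatibly to $W_n(k)$. For $n=\infty$ the lift is a $p$-adic formal scheme (see Definition \ref{def:lift}). The case $n=2$ is the usual $F$-liftability, studied globally in \cite{AWZ} and locally in \cite{Zda}.

For surface singularities, the case $n=2$ is settled. Kawakami and Takamatsu treated plt singularities in \cite{KT1} and reduced the general case to cusps, which they handled in \cite{KT2}. Below, RDP stands for rational double point.

\begin{thm}[{\cite[Theorem A]{KT1}, \cite{KT2}}]\label{thm:KT}
A surface singularity $(P\in X,B)$ with reduced boundary is $F$-liftable over $W_2(k)$ if and only if it is $F$-pure and is not an RDP of type $E_8^1$ in characteristic $5$ with $B=0$.
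\end{thm}

The proof rests on criteria that are special to $n=2$, namely the splitting of the Cartier operator and Zdanowicz's criterion for hypersurfaces. Lifts over $W(k)$ were known for toric singularities, for cones over ordinary elliptic curves \cite[Section 4.2]{KT1}, and for linearly reductive quotients such as the strongly $F$-regular RDPs, by work of Hayashi \cite{Hay}.

\subsection{$F$-liftability over Witt vectors of arbitrary length}

Our first result extends Theorem \ref{thm:KT} to all $n$. In characteristic two, there is exactly one $F$-pure RDP of type $D_N$ for each $N\geq 4$. It is $D_N^{\lfloor N/2\rfloor-1}$ in Artin's notation \cite{Art77}, and we call it $D_N^{\max}$.

\begin{theo}\label{thm:A}
Let $(P\in X,B)$ be a surface singularity over $k$ with $B$ reduced, and let $2\leq n\leq\infty$. The following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] $(P\in X,B)$ is $F$-liftable over $W_n(k)$.
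\item[\textup{(2)}] The completion of $(X,B)$ at $P$ is $F$-liftable over $W_n(k)$.
\item[\textup{(3)}] $(P\in X,B)$ is $F$-pure, and we are in neither of the following cases:
\begin{enumerate}
\item[\textup{(a)}] $p=5$, $B=0$, and $(P\in X)$ is an RDP of type $E_8^1$;
\item[\textup{(b)}] $p=2$, $B=0$, and $(P\in X)$ is an RDP of type $D_N^{\max}$ with $4(N-4)\neq 0$ in $W_n(k)$.
\end{enumerate}
\end{enumerate}
\end{theo}

Thus, in odd characteristic, a surface singularity that is $F$-liftable over $W_2(k)$ is $F$-liftable over $W(k)$. Cusps are $F$-liftable over $W(k)$ in all characteristics. In characteristic two, every finite length occurs: for $n\geq 2$ and $N=2^{n-2}+4$, the singularity $D_N^{\max}$ is $F$-liftable over $W_n(k)$ but not over $W_{n+1}(k)$.

\subsection{Lifts to characteristic zero}

One may ask whether the exceptions in Theorem \ref{thm:A} disappear over a ramified base, or after iterating Frobenius. We say that a singularity is \textit{$F^e$-liftable to characteristic zero} if it lifts together with $F^e$ over some complete discrete valuation ring $A$ of characteristic zero with residue field $k$.

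\begin{theo}\label{thm:B}
Let $(P\in X,B)$ be an $F$-pure surface singularity over $k$ with $B$ reduced, and let $e\geq 1$. Then $(P\in X,B)$ fails to be $F^e$-liftable to characteristic zero if and only if
\[
p=2,\quad B=0,\quad (P\in X)\text{ is of type }D_N^{\max},\quad N\geq 5,\quad\text{and}\quad 2(N-4)\nmid 2^e.
\]
The same holds for its completion. When a lift exists, one can take $A=W(k)[\sqrt5]$ for $E_8^1$ in characteristic $5$, $A=W(k)[\zeta_8]$ for $D_N^{\max}$ with $N\geq5$ in characteristic $2$, and $A=W(k)$ otherwise.
\end{theo}

\begin{rem}
The exception $E_8^1$ in Theorem \ref{thm:KT} therefore does lift to characteristic zero with its Frobenius. The $F$-pure surface singularities that do not are exactly the $D_N^{\max}$ with $N\geq 6$, although all of these are $F$-liftable over $W_2(k)$. For $D_7^2$, no power of Frobenius lifts to characteristic zero. Note that $F$-purity is a hypothesis in Theorem \ref{thm:B}. We make no claim about other singularities over ramified bases.
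\end{rem}

\subsection{Outline of the proofs}

For an $F$-pure singularity, a lift with Frobenius of the punctured neighborhood always extends over the singular point (Proposition \ref{prop:extension}). We may therefore work equivariantly on a cover, even when its degree is divisible by $p$.

Seven of the $F$-pure RDPs are wild quotients of ordinary abelian surfaces, and canonical lifts apply to them. For non-plt singularities, we combine the obstruction theory of Nori and Srinivas \cite[Appendix]{MS} with a vanishing that was proved for cusps in \cite{KT2}.

The upper bound for $D_N^{\max}$ comes from multiplicative coordinates. A Frobenius lift modulo $p^n$ determines such coordinates up to $p^{n-1}$-th powers, and this forces the class group of the universal cover to have large exponent (Proposition \ref{prop:coordinates}). The singularity $E_8^1$ is a quotient of the moduli space of five points on $\PP^1$, and we lift its Frobenius by means of cross-ratios. The negative part of Theorem \ref{thm:B} is reduced to the fact that a finite group acting freely on a punctured plane in characteristic zero has at most one involution.

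\section{Preliminaries}

\subsection{Notation and terminology}
\begin{enumerate}
\item As in \cite{KT1}, a \textit{surface singularity} $(P\in X,B)$ is a normal surface $X$ over $k$ with a closed point $P$ and a divisor $B$, taken up to \'etale neighborhoods of $P$. The divisor $B$ is always reduced. If $B=0$, the singularity is determined by its complete local ring \cite[Corollary 2.6]{Art69}.
\item We follow \cite{Kol} for the terms klt, plt, and lc, and \cite{Art77} for the names of RDPs.
\item $A$ is a complete discrete valuation ring of characteristic zero with residue field $k$ and uniformizer $\pi$. We put $A_n=A/\pi^n$ and $A_\infty=A$. The ring $A$ comes with an automorphism $\sigma$ that induces the $q$-th power map on $k$, where $q=p^e$. For $A=W(k)$ and $e=1$, this is the Witt vector Frobenius.
\item For a reduced $k$-scheme $Y$, we put $\sB_Y=F_*\sO_Y/\sO_Y$.
\item $C$ denotes the Cartier operator. A function $f$ satisfies $df=0$ if and only if it is a $p$-th power. A closed $1$-form $\eta$ satisfies $C\eta=\eta$ if and only if it is \'etale locally $\dlog$ of a unit. These facts hold on smooth varieties \cite[Chapter 0, Section 2.1]{Ill}, and hence on regular $k$-schemes by Popescu's theorem.
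\end{enumerate}

\subsection{$F$-lifts and $F$-pure surface singularities}

\begin{defn}\label{def:lift}
Let $X$ be a normal variety, or a scheme \'etale over the spectrum of a complete local ring of a normal variety. Let $B$ be a reduced divisor with components $B_r$. For $n<\infty$, an \textit{$F^e$-lift of $(X,B)$ over $A_n$} consists of
\begin{itemize}
\item a flat lift $X_n$ of $X$ over $A_n$,
\item closed subschemes $B_{r,n}\subset X_n$ that are flat lifts of the $B_r$, and
\item a $\sigma$-linear endomorphism $\phi$ of $\sO_{X_n}$ lifting the $q$-th power map,
\end{itemize}
such that $\phi^*B_{r,n}=qB_{r,n}$ over the simple normal crossing locus of $(X,B)$. An \textit{$F^e$-lift over $A$} is a compatible system of $F^e$-lifts over all $A_n$. A pair is \textit{$F^e$-liftable} over $A_n$ if it has such a lift, and a singularity is so if one of its representatives is.
\end{defn}

\begin{rem}\label{rem:functorial}
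An $F^e$-lift of $X$ induces, functorially, an $F^e$-lift of every \'etale $X$-scheme. In the other direction, if a finite group acts freely, then an equivariant $F^e$-lift descends to the quotient. An $F^e$-lift of a surface pair also induces one of its punctured completion at any closed point. Finally, the $e$-th iterate of an $F$-lift is an $F^e$-lift.
\end{rem}

We collect the classification results that we need; compare \cite[Section 4 and Table 1]{KT1}.

\begin{thm}\label{thm:classification}
An $F$-pure surface singularity $(P\in X,B)$ is lc, and one of the following holds.
\begin{enumerate}
\item[\textup{(i)}] $B=0$ and $(P\in X)$ is strongly $F$-regular. It is then the quotient of $\mathbb{A}^2$ by a finite linearly reductive subgroup scheme of $\mathrm{GL}_2$.
\item[\textup{(ii)}] $B\neq0$ and the pair is plt. It is then represented by a toric surface with a torus-invariant divisor.
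\item[\textup{(iii)}] $B=0$ and $(P\in X)$ is an RDP that is not strongly $F$-regular. The $F$-pure RDPs of this kind are
\begin{align*}
p=2&\colon\quad D_N^{\max}\ (N\geq4),\ E_6^1,\ E_7^3,\ E_8^4;\\
p=3&\colon\quad E_6^1,\ E_7^1,\ E_8^2;\\
p=5&\colon\quad E_8^1.
\end{align*}
\item[\textup{(iv)}] The pair is not plt.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[Theorem 3.3 and Section 4]{HW} for log canonicity, \cite[Theorems 1.1 and 1.2]{Hara} and \cite[Table 1]{KT1} for the klt case, \cite[Theorem 5.11]{LMM} for the description in (i), and \cite[3.35]{Kol} with \cite[Theorem 2.13]{LN} for the one in (ii).
\end{proof}

\section{$F$-lifts on punctured neighborhoods}

\subsection{Extension over the singular point}

Over $W_2(k)$, results of the following kind appear in \cite[Theorem 3.3.6]{AWZ} and \cite[Section 3.3]{KT1}.

\begin{prop}\label{prop:extension}
Let $X=\Spec R$ be a normal affine surface, or its completion at a closed point. Let $P\in X$ be a closed point and $U=X\setminus\{P\}$. If $(X,B)$ is $F$-pure, then every $F^e$-lift of $(U,B|_U)$ over $A_n$, $n\leq\infty$, extends to an $F^e$-lift of $(X,B)$, with $X_a=\Spec H^0(U_a,\sO_{U_a})$ for all finite $a\leq n$.
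\end{prop}
\begin{proof}
Let $\sI_a$ be either $\sO_{U_a}$ or the ideal of $B_{r,a}$ in $U_a$. It is flat over $A_a$ and stable under $\phi$. For $1\leq a<n$, the sequence
\[
0\to\sI_1\xrightarrow{\pi^a}\sI_{a+1}\to\sI_a\to0
\]
has a connecting map $\partial\colon H^0(U,\sI_a)\to H^1(U,\sI_1)$. We show that $\partial=0$ by induction on $a$.

Let $s\in H^0(U,\sI_a)$. The $q$-th powers of the local lifts of $s$ to $\sI_{a+1}$ agree on overlaps, so $\partial(s^q)=0$. Moreover, $\phi(s)-s^q=\pi s'$ with $s'\in H^0(U,\sI_{a-1})$, where $\sI_0=0$. By induction $s'$ lifts to $\sI_a$, so $\pi s'$ lifts to $\sI_{a+1}$. Thus $\partial(\phi(s))=0$.

On the other hand, $\partial(\phi(s))$ is a nonzero scalar multiple of $F^e(\partial s)$. A splitting $F_*\sO_X((p-1)B)\to\sO_X$ maps $F_*\sI_1$ into $\sI_1$. Hence Frobenius is injective on $H^1(U,\sI_1)$, and $\partial s=0$.

It follows that $H^0(U,\sI_a)$ is flat over $A_a$ with reduction $H^0(U,\sI_1)$. By normality, the latter is $R$ or the ideal of $B_r$ in $R$. This gives flat lifts of $X$ and of the $B_r$, on which $\phi$ acts. The map $U_a\to X_a$ is an open immersion, because both sides are flat and it is one modulo $\pi$. If $(X,B)$ has simple normal crossings at $P$, then the equality $\phi^*B_{r,a}=qB_{r,a}$ of Cartier divisors extends over $P$, since $X_a$ has depth two there.
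\end{proof}

Together with Remark \ref{rem:functorial}, this gives the following.

\begin{cor}\label{cor:quotient}
Let a finite group $G$ act on a normal affine surface $Z$, fixing a point $Q$ and acting freely elsewhere. Suppose that the singularity of $Z/G$ under $Q$ is $F$-pure. If $Z$ has a $G$-equivariant $F^e$-lift over $A_n$, $n\leq\infty$, then this singularity is $F^e$-liftable over $A_n$. \qed
\end{cor}

\subsection{Equivariant lifts of log smooth pairs}

The next statement is a logarithmic and equivariant form of the obstruction theory in \cite[Appendix]{MS}.

\begin{prop}\label{prop:NS}
Let $Y$ be a smooth surface, $D$ a simple normal crossing divisor, and $T=T_Y(-\log D)$. Let $H$ be a finite group of order prime to $p$ acting on $(Y,D)$. If $H^1(Y,T\otimes\sB_Y)=0$, then $(Y,D)$ has an $H$-equivariant $F$-lift over $W(k)$.
\end{prop}
\begin{proof}
We show that an equivariant $F$-lift $(Y_n,D_n,\phi_n)$ over $W_n(k)$, $n\geq1$, extends to $W_{n+1}(k)$.

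Locally, choose \'etale coordinates $y_1,y_2$ on $Y_n$ such that the components of $D_n$ are coordinate axes. If $y_i$ defines a component, then $\phi_n(y_i)=u_iy_i^p$ for a unit $u_i$. By lifting the chart, these units, and the remaining $\phi_n(y_i)$, we obtain a local extension.

Any two lifts of $(Y_n,D_n)$ are locally isomorphic, and the automorphisms of a lift are the maps $\mathrm{id}+p^n\theta$ with $\theta\in T$. On a fixed lift, the extensions of $\phi_n$ compatible with the boundary form a torsor under $T\otimes F_*\sO_Y$. Since $\theta$ kills $p$-th powers, conjugation by $\mathrm{id}+p^n\theta$ changes an extension $\phi$ into
\[
f\longmapsto\phi(f)-p^n\theta(f)^p.
\]
This is translation by the image of $-\theta$ under the injection $T\to T\otimes F_*\sO_Y$. Hence extensions of the triple have no nontrivial automorphisms, and their isomorphism classes form a sheaf which is a torsor under $T\otimes\sB_Y$.

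By assumption this torsor has global sections. They form an affine space over $\F_p$ on which $H$ acts by affine maps, and the barycenter of an orbit is a fixed point. Each element of $H$ lifts uniquely to the corresponding extension. By uniqueness, these lifts define an action.
\end{proof}

\subsection{Multiplicative coordinates}

\begin{conv}
In this subsection, $R$ is the complete local ring of a surface singularity, and $U$ is its punctured spectrum.
\end{conv}

Suppose that $U$ has an $F$-lift over $W_2(k)$. For a local function $f$ with lift $\tilde f$, write $\phi(\tilde f)=\tilde f^p+p\delta(\tilde f)$. As in \cite{DI}, the formula $\xi(df)=f^{p-1}df+d\delta(\tilde f)$ defines a $p$-linear map $\xi\colon\Omega^1_U\to\Omega^1_U$. Its values are closed forms, and $C\circ\xi=\mathrm{id}$. If $\phi(\tilde u)=\tilde u^p(1+pc)$, then
\begin{equation}\label{eq:xi}
\xi(\dlog u)=\dlog u+dc.
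\end{equation}
We first recall the argument of \cite[Section 3.3]{KT1} for $F$-purity, in the complete setting.

\begin{lem}\label{lem:Fpure}
If $(U,B|_U)$ is $F$-liftable over $W_2(k)$, then $(\Spec R,B)$ is $F$-pure.
\end{lem}
\begin{proof}
Formula \eqref{eq:xi} applies to local equations of $B$, so $\wedge^2\xi$ preserves $\omega_U(B)$. For a local generator $\eta$ of $\omega_U(B)$, put $\rho(f)=C(f\cdot(\wedge^2\xi)(\eta))/\eta$. This is independent of $\eta$ and defines a map $\rho\colon F_*\sO_U((p-1)B)\to\sO_U$ with $\rho(1)=1$. It extends to $\Spec R$ by normality.
\end{proof}

The idea that a Frobenius lift with invertible $\xi$ carries multiplicative coordinates comes from Serre--Tate theory; see \cite[Chapter III]{Moc} and \cite{AZ}. We need a version that keeps track of the length $n$.

\begin{prop}\label{prop:coordinates}
Suppose that $R$ is Gorenstein and not strongly $F$-regular, and that $U$ is $F$-liftable over $W_n(k)$ with $2\leq n<\infty$. Let $V\to U$ be a finite \'etale cover with $V$ simply connected, and assume that $p^{n-2}\Pic(V)=0$.

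Then there are units $t_1,t_2\in H^0(V,\sO_V^\times)$ such that $\dlog t_1,\dlog t_2$ form a basis of $\Omega^1_V$ whose $\F_p$-span is stable under $\Aut(V/U)$.
\end{prop}
\begin{proof}
\textbf{Step 1: the linearization of $\xi$ is invertible.}
Let $\omega$ generate $\omega_R$, and write $(\wedge^2\xi)(\omega)=h\omega$ with $h\in R$. The $R$-linear map $F_*R\to R$, $f\mapsto C(f\omega)/\omega$, sends $h$ to $1$. If $h$ were not a unit, then $R_h$ would be regular, and $R$ would be strongly $F$-regular by \cite[Theorem 3.3]{HH}. So $h$ is a unit.

We now pull the lift back to $V$ and work with \'etale sheaves on $V$. In a local frame, an equation $\xi(\eta)-\eta=\theta$ takes the form $y^{(p)}=M^{-1}(y+\theta)$, where $M$ is the matrix of $\xi$. This defines a finite \'etale cover of degree $p^2$. Hence $\xi-1$ is surjective, and $\Lambda=\ker(\xi-1)$ is an $\F_p$-local system of rank two. Lang's theorem on geometric fibers gives $\Lambda\otimes_{\F_p}\sO_V=\Omega^1_V$.

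If $\xi(\eta)-\eta$ is exact, then $\eta$ is closed and $C\eta=C\xi(\eta)=\eta$. Thus $\eta$ is locally $\dlog$ of a unit. In particular, this holds for the sections of $\Lambda$.

\textbf{Step 2: a tower of local systems.}
For a unit $v$ on one of the lifts $V_a$, put $\kappa(v)=\phi(v)v^{-p}$. We record three facts. Here $\tilde u$ is a lift of a unit $u$, and $c\in\sO_V$ is defined by $\kappa(\tilde u)\equiv1+pc\bmod p^2$.
\begin{enumerate}
\item[(a)] If $v\equiv1\bmod p$ and $\kappa(v)=1$, then $v=1$. Indeed, for $i\geq1$ we have $\kappa(1+p^ib)\equiv1+p^ib^p\bmod p^{i+1}$, and $V$ is reduced.
\item[(b)] $\kappa(\tilde u^{p^a})=1$ on $V_{a+1}$ for $0\leq a\leq n-1$.
\item[(c)] For $1\leq a\leq n-1$, the binomial theorem gives, on $V_{a+1}$,
\[
\kappa\bigl(\tilde u^{p^{a-1}}(1+p^ab)\bigr)=1+p^a(c+\epsilon c^p+b^p),
\]
where $\epsilon=1$ if $p=2$ and $a\geq2$, and $\epsilon=0$ otherwise.
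\end{enumerate}

For $0\leq a\leq n-1$, let $K_a\subset\sO_V^\times$ be the image of the kernel of $\kappa$ on $\sO_{V_{a+1}}^\times$. By (b) we may define $L_a=K_a/(\sO_V^\times)^{p^a}$. Then $L_0=0$. We claim that, for $1\leq a\leq n-1$, there is an exact sequence
\begin{equation}\label{eq:tower}
0\to\Lambda\to L_a\to L_{a-1}\to0,
\end{equation}
where the first map sends $\dlog u$ to $u^{p^{a-1}}$ and the second is the natural projection.

By (a) and (b), a lift of $u^{p^{a-1}}$ to $V_{a+1}$ lying in $\ker\kappa$ must have the form $\tilde u^{p^{a-1}}(1+p^ab)$. By (c), such a lift exists if and only if $c$ is a $p$-th power. By \eqref{eq:xi}, this means that $\dlog u\in\Lambda$. Since $V$ is reduced, $u^{p^{a-1}}$ is a $p^a$-th power exactly when $\dlog u=0$. This identifies the kernel in \eqref{eq:tower}.

For surjectivity, let $v$ be a unit on $V_{a+1}$ with $\kappa(v)=1+p^af$. By Step 1, there is locally a unit $u$ with $(\xi-1)(\dlog u)=-df$. Then $d(f+c)=0$, so we can find $b$ with $f+c+\epsilon c^p+b^p=0$. By (c), the unit $v\tilde u^{p^{a-1}}(1+p^ab)$ lies in $\ker\kappa$, and it has the same class as $v$ in $L_{a-1}$. This proves the claim.

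\textbf{Step 3: global sections.}
By \eqref{eq:tower}, each $L_a$ is finite and locally constant, hence constant. Thus every $\eta\in H^0(V,\Lambda)=H^0(V,L_1)$ lifts to a global section of $L_{n-1}$. Let $\partial_a$ be the connecting map to $\Pic(V)$ for the sequence
\[
1\to\sO_V^\times\xrightarrow{p^a}\sO_V^\times\to\sO_V^\times/(\sO_V^\times)^{p^a}\to1.
\]
If $\eta'$ is a lift of $\eta$ to $L_{n-1}$, then $\partial_1(\eta)=p^{n-2}\partial_{n-1}(\eta')=0$. So $\eta$ is $\dlog$ of a global unit. We apply this to a basis of $H^0(V,\Lambda)$. This space is stable under $\Aut(V/U)$ because $\xi$ comes from $U$.
\end{proof}

\section{$F$-liftability over Witt vectors in dimension two}

The goal of this section is Theorem \ref{thm:A}.

\subsection{RDPs that are wild quotients of smooth surfaces}

Artin \cite{Art77} showed that the RDPs in this subsection have smooth universal covers. We need models of these covers that can be lifted.

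\begin{lem}\label{lem:recognition}
Let a finite group $G$ of order divisible by $p$ act on a smooth affine surface $Z$, fixing a point $Q$ and acting freely elsewhere. Suppose that $\omega_Z$ has a $G$-invariant generator $\omega$ with $C\omega=\omega$. Then the singularity of $Z/G$ under $Q$ is one of the RDPs in Theorem \textup{\ref{thm:classification} (iii)}, and its local fundamental group is $G$.
\end{lem}
\begin{proof}
Put $S=\widehat{\sO}_{Z,Q}$ and $R=S^G$. The local fundamental group is $G$ by purity of the branch locus. The form $\omega$ generates $\omega_R$, so $R$ is Gorenstein. The splitting $f\mapsto C(f\omega)/\omega$ commutes with $G$, so $R$ is $F$-pure and hence lc.

Simple elliptic and cusp singularities have infinite local fundamental group, since their exceptional curves have connected \'etale covers of arbitrarily large degree. By \cite[Section 3.3]{Kol}, $R$ is therefore regular or an RDP.

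The $S$-module $\Hom_R(S,R)$ is generated by the trace, because $R\subset S$ is \'etale in codimension one. As $p$ divides $|G|$, the trace takes values in the maximal ideal. So $R\subset S$ does not split, and $R$ is not strongly $F$-regular.
\end{proof}

The first quotient in the next proposition is the singularity of an ordinary Kummer surface \cite{Kat}. See \cite{GH} for more general quotients of abelian surfaces. The proof uses Lemma \ref{lem:Dmodel} below, which is independent of it.

\begin{prop}\label{prop:seven}
The RDPs $D_4^1$, $E_6^1$, $E_7^3$, $E_8^4$ in characteristic $2$, and $E_6^1$, $E_7^1$, $E_8^2$ in characteristic $3$, are $F$-liftable over $W(k)$.
\end{prop}
\begin{proof}
Let $E$ be the elliptic curve $y^2+xy=x^3+x^2+1$ if $p=2$, and $y^2=x^3+2x^2+2$ if $p=3$. In both cases $|E(\F_p)|=2$. So $E$ is ordinary, and its Frobenius endomorphism $\lambda$ satisfies $\lambda^2-(p-1)\lambda+p=0$.

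Let $G\subset\mathrm{SL}_2(\Z[\lambda])$ be a finite subgroup of order divisible by $p$. It acts on $E\times E$. For $1\neq g\in G$ we have $\det(g-1)\neq0$, so $g$ has finitely many fixed points. A nonzero global $2$-form $\omega$ is $G$-invariant, and by ordinarity we can scale it so that $C\omega=\omega$. Thus Lemma \ref{lem:recognition} applies near the origin. The canonical lift of $E\times E$ with its Frobenius is functorial \cite[Appendix, Theorem 1]{MS}, hence $G$-equivariant. By Corollary \ref{cor:quotient}, the quotient RDP is $F$-liftable over $W(k)$.

Let $p=3$, so that $\Z[\lambda]=\Z[\sqrt{-2}]$. The field $\Q(\sqrt{-2})$ splits Hamilton's quaternions, so the binary tetrahedral group embeds in $\mathrm{SL}_2(\Q(\sqrt{-2}))$. It preserves a lattice, which is free because $\Z[\sqrt{-2}]$ is principal. We obtain groups $G$ of orders $3$, $6$, and $24$. Their quotients have different fundamental groups, so they exhaust the three RDPs listed for $p=3$.

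Let $p=2$, and consider the matrices
\[
a=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\qquad
j=\begin{pmatrix}\lambda&1-\lambda\\1&-\lambda\end{pmatrix}
\]
in $\mathrm{SL}_2(\Z[\lambda])$. They satisfy $a^3=1$, $j^2=-1$, and $ja=a^{-1}j$. The groups $\langle-1\rangle$, $\langle j\rangle$, $\langle-a\rangle$, $\langle a,j\rangle$ have orders $2,4,6,12$, so they give four distinct RDPs. None of these is $D_N^{\max}$ with $N\geq5$, whose universal cover is singular by Lemma \ref{lem:Dmodel}. Hence they are the four remaining RDPs listed for $p=2$.
\end{proof}

For $E_8^1$ we use the classical pentagon recurrence.

\begin{conv}\label{conv:pentagon}
Let $\mathcal{Z}$ be the spectrum of
\[
\Z[x_i^{\pm1}: i\in\Z/5]\big/(x_ix_{i+1}-1-x_{i+3}: i\in\Z/5).
\]
The group $G=\langle g\rangle\cong\Z/5$ acts by $g(x_i)=x_{i+1}$. The five relations are equivalent to
\[
x_3=\frac{1+x_0}{x_2},\qquad x_4=\frac{1+x_2}{x_0},\qquad x_1=\frac{1+x_0+x_2}{x_0x_2},
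\]
so $\mathcal{Z}$ is open in the torus with coordinates $x_0,x_2$. For $p=5$, the fixed scheme of $G$ on $\mathcal{Z}_k$ is the spectrum of $k[x]/(x^2-x-1)=k[x]/(x-3)^2$. We denote its unique point by $Q$.
\end{conv}

The second assertion of the next proposition was obtained by computer in \cite{KT1}.

\begin{prop}\label{prop:E8}
Let $p=5$. The singularity of $\mathcal{Z}_k/G$ under $Q$ is $E_8^1$. Its punctured completion is not $F$-liftable over $W_2(k)$.
\end{prop}
\begin{proof}
The form $\omega=\dlog x_0\wedge\dlog x_2$ satisfies $C\omega=\omega$ and $g^2\omega=\dlog x_2\wedge\dlog x_4=\omega$. Lemma \ref{lem:recognition} gives the first assertion.

Suppose that an $F$-lift exists. Apply Proposition \ref{prop:coordinates} to the punctured spectrum $V$ of $S=\widehat{\sO}_{\mathcal{Z}_k,Q}$, which has $\Pic(V)=0$. As $g$ acts unipotently on the $\F_p$-span of the $\dlog t_i$, we may assume that it fixes $\dlog t_1$. We may also assume $t_i(Q)=1$. Then $t_1-1$ and $t_2-1$ are regular parameters of $S$, and $g(t_1)=u^5t_1$ with $u(Q)=1$. The fixed scheme has ideal $((u-1)^5,\,g(t_2)-t_2)$, so its length is divisible by $5$. But this length is $2$.
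\end{proof}

\subsection{RDPs of type $D_N^{\max}$}

\begin{conv}\label{conv:D}
Let $p=2$, $N\geq5$, and $m=N-4$. Let $2^\nu$ be the largest power of $2$ dividing $m$. Put $s=t+t^{-1}-2$ and
\[
\mathcal{D}=\Spec\Z[x,y,t^{\pm1}]/(xy-s^m),\qquad\iota(x,y,t)=(y,x,t^{-1}).
\]
Away from $Q=(0,0,1)$, the surface $\mathcal{D}_k$ is smooth and the involution $\iota$ acts freely. Let $S=\widehat{\sO}_{\mathcal{D}_k,Q}$. Since $s=(t-1)^2/t$, we have $S\cong k[[x,y,z]]/(xy-z^{2m})$.
\end{conv}

The existence of a double cover of type $A$ goes back to \cite{Art77}.

\begin{lem}\label{lem:Dmodel}
The ring $S^\iota$ is the RDP of type $D_N^{\max}$. The universal cover of its punctured spectrum is the punctured spectrum of
\[
S'=k[[x',y',z]]/(x'y'-z^{2^{\nu+1}}).
\]
\end{lem}
\begin{proof}
The elements $s$, $u=x+y$, and $v=xt^{-1}+yt$ are invariant. In characteristic two,
\[
v^2+suv+u^2=(v+tu)(v+t^{-1}u)=xys^2=s^{N-2}.
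\]
With $w=u+v$, this reads
\begin{equation}\label{eq:DN}
w^2+suw+su^2+s^{N-2}=0.
\end{equation}
If $N=2l$, replacing $w$ by $w+s^{l-1}$ gives $w^2+u^2s+us^l+usw$. If $N=2l+1$, replacing $u$ by $u+s^{l-1}$ gives $w^2+u^2s+s^lw+usw$. These are Artin's equations for $D_N^{l-1}$. In particular, \eqref{eq:DN} defines a normal domain, of degree two over $k[[s,u]]$. The ring $S$ is finite of degree four over $k[[s,u]]$. So $S^\iota$ is finite and birational over this normal domain, and hence equal to it.

The ring $S$ is the quotient of $S'$ by a cyclic group of odd order $m/2^\nu$, which acts freely on the punctured spectrum. The punctured spectrum of $S'$ is simply connected, because $S'$ has a finite purely inseparable extension that is regular.
\end{proof}

\begin{prop}\label{prop:DN}
The RDP $D_N^{\max}$ is $F$-liftable over $W_{\nu+2}(k)$. Its punctured completion is not $F$-liftable over $W_{\nu+3}(k)$.
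\end{prop}
\begin{proof}
The substitution $t\mapsto t^2$ sends $s$ to $s^2+4s$. For $1\leq i\leq m$, the integer $4^i\binom mi=\frac{4^im}{i}\binom{m-1}{i-1}$ is divisible by $2^{\nu+2}$. Hence
\[
(s^2+4s)^m\equiv s^{2m}\pmod{2^{\nu+2}}.
\]
So $(x,y,t)\mapsto(x^2,y^2,t^2)$ defines an $F$-lift of $\mathcal{D}_k$ over $W_{\nu+2}(k)$. It commutes with $\iota$, and Corollary \ref{cor:quotient} gives the first assertion.

The class group of $S'$ is $\Z/2^{\nu+1}$. If there were an $F$-lift over $W_{\nu+3}(k)$, then Proposition \ref{prop:coordinates} would give $t_1,t_2\in S'$ such that $dt_1\wedge dt_2$ generates $\omega_{S'}$. However, for the generator $\omega=dx'\wedge dz/x'$ we have
\[
dx'\wedge dz=x'\omega,\qquad dy'\wedge dz=-y'\omega,\qquad dx'\wedge dy'=0.
\]
Thus $dt_1\wedge dt_2\in(x',y')\omega$, a contradiction.
\end{proof}

\subsection{The remaining lc singularities}

The quotient case of the next lemma is essentially due to Hayashi \cite[Theorem B]{Hay}. We include the short averaging argument.

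\begin{lem}\label{lem:plt}
The singularities in Theorem \textup{\ref{thm:classification} (i)} and \textup{(ii)} are $F$-liftable over $W(k)$.
\end{lem}
\begin{proof}
For a toric pair, we raise monomials to their $p$-th powers.

In case (i), the singularity is $\Spec(\Sym V)^G$ with $G=G^\circ\rtimes H$, where $G^\circ$ is diagonalizable and $H$ has order prime to $p$. Write $V=\bigoplus V_\chi$ for the weight decomposition under $G^\circ$. Then $hV_\chi=V_{h\chi}$ for $h\in H$. For one $\chi$ in each $H$-orbit, lift the representation $V_\chi$ of its stabilizer to $W(k)$, and induce it to $H$. This gives a graded lift $\tilde V$ of $V$ with a compatible action of $H$. Put $\tilde S=\Sym\tilde V$, graded by the weights. The ring $(\tilde S_0)^H$ is a flat lift of $(\Sym V)^G$.

Let $\psi\colon\tilde V\to\tilde S$ be the $\sigma$-linear map that raises the elements of a homogeneous basis to their $p$-th powers. Put $\phi=|H|^{-1}\sum_hh\psi h^{-1}$. Then $\phi$ commutes with $H$, maps $\tilde V_\chi$ into $\tilde S_{p\chi}$, and satisfies $\phi(v)\equiv v^p\bmod p$. It extends to a Frobenius lift of $\tilde S$ that preserves $(\tilde S_0)^H$.
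\end{proof}

For cusps, the following vanishing and its proof are due to Kawakami and Takamatsu \cite[Section 3]{KT2}. We check that their argument also allows a boundary and elliptic curves.

\begin{lem}\label{lem:vanishing}
Let $Y\to X$ be a resolution of a normal affine surface, with reduced exceptional divisor $E=\sum E_i$. Let $D=E+B_Y$ be a reduced simple normal crossing divisor with $B_Y\geq 0$ and $K_Y+D\sim0$. If every $E_i$ is globally $F$-split, then $H^1(Y,T\otimes\sB_Y)=0$, where $T=T_Y(-\log D)$.
\end{lem}
\begin{proof}
By adjunction and the residue sequence, $T|_{E_i}$ is an extension of $\sO_{E_i}$ by $\sO_{E_i}$. There is an exact sequence $F_*\sO_Y(-E)\to\sB_Y\to\sB_E\to0$, and $H^2$ of every coherent sheaf on $Y$ vanishes. So it is enough to show that
\[
H^1(E,T\otimes\sB_E)=0\qquad\text{and}\qquad H^1(Y,(F^*T)(-E))=0.
\]

The cokernel of $\sO_E\to\bigoplus\sO_{E_i}$ is a sum of copies of $k$, on which Frobenius is bijective. Hence $\sB_E=\bigoplus\sB_{E_i}$. Since $E_i$ is $F$-split, Frobenius is bijective on $H^1(E_i,\sO_{E_i})$, and so $H^1(E_i,\sB_{E_i})=0$. This proves the first vanishing.

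Write $(F^*T)(-E)\cong\omega_Y\otimes\mathcal{V}$ with $\mathcal{V}=(F^*T)(B_Y)$. By the theorem on formal functions and Serre duality, we need $H^0(Z,\mathcal{V}^\vee(Z)|_Z)=0$ for every exceptional divisor $Z>0$. Choose a component $E_i$ of $Z$ with $Z\cdot E_i<0$. Then $\mathcal{V}^\vee(Z)|_{E_i}$ is an extension of line bundles of negative degree, so it has no nonzero sections. We conclude by induction on $Z$, using
\[
0\to\sO_{Z-E_i}(Z-E_i)\to\sO_Z(Z)\to\sO_{E_i}(Z)\to0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:nonplt}
An $F$-pure surface singularity $(P\in X,B)$ that is not plt is $F$-liftable over $W(k)$.
\end{prop}
\begin{proof}
We may assume that $X$ is affine, that $(X,B)$ is $F$-pure, and that $X$ and $B$ are smooth on $U=X\setminus\{P\}$. A splitting $F_*\sO_X((p-1)B)\to\sO_X$ corresponds to an effective divisor $(p-1)\Delta\sim(1-p)(K_X+B)$, and $(X,B+\Delta)$ is lc by \cite[Theorem 3.3]{HW}. Some divisor over $P$ has discrepancy $-1$ for $(X,B)$, so $\Delta$ does not pass through $P$. Thus the index $r$ of $K_X+B$ at $P$ divides $p-1$.

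After shrinking $X$, let $(P'\in X',B')$ be the index one cover. Over $U$, it is an \'etale torsor under $H=\mu_r(k)$. We have $K_{X'}+B'\sim0$, and $(X',B')$ is lc but not plt \cite[Proposition 2.50]{Kol}. The splitting pulls back over $U$ and extends by normality, so $(X',B')$ is $F$-pure.

Let $Y_0\to X'$ be the minimal resolution, and write $K_{Y_0}+D_0$ for the pullback of $K_{X'}+B'$. The divisor $D_0$ is effective and integral, and $(Y_0,D_0)$ is lc. So $D_0$ is reduced and has only nodes. It meets the fiber over $P'$, since otherwise $B'=0$ near $P'$ and $X'$ would be canonical there. As $D_0$ has nonpositive degree on each exceptional curve and the fiber is connected, $D_0$ contains all exceptional curves.

Blow up the nodes of $D_0$. We obtain an $H$-equivariant log resolution $Y\to X'$ on which $K_{X'}+B'$ pulls back to $K_Y+D$, with $D=E+B_Y$ as in Lemma \ref{lem:vanishing}. The splitting is a section of $\sO_{X'}((1-p)(K_{X'}+B'))$, so it extends to a splitting $F_*\sO_Y((p-1)D)\to\sO_Y$. This induces a splitting of each $E_i$.

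By Lemma \ref{lem:vanishing} and Proposition \ref{prop:NS}, the pair $(Y,D)$ has an $H$-equivariant $F$-lift over $W(k)$. Its restriction to $Y\setminus E$ descends to an $F$-lift of $(U,B|_U)$. This extends to $(X,B)$ by Proposition \ref{prop:extension}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $p=2$ and $N\geq5$, we have $4(N-4)=0$ in $W_n(k)$ if and only if $n\leq\nu+2$.

Each of (1) and (2) gives an $F$-lift of the punctured completion over $W_n(k)$. This implies (3), by Lemma \ref{lem:Fpure} and Propositions \ref{prop:E8} and \ref{prop:DN}.

Assume (3), and use Theorem \ref{thm:classification}. In cases (i) and (ii), assertion (1) follows from Lemma \ref{lem:plt}. In case (iii) it follows from Propositions \ref{prop:seven} and \ref{prop:DN}, and in case (iv) from Proposition \ref{prop:nonplt}. Applying Proposition \ref{prop:extension} to the induced lift of the punctured completion, we obtain (2).
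\end{proof}

\section{Proof of Theorem \ref{thm:B}}

By Theorem \ref{thm:A}, only $E_8^1$ in characteristic $5$ and $D_N^{\max}$, $N\geq5$, in characteristic $2$ remain to be considered.

\subsection{A ramified lift of $E_8^1$}

We use the theorem of Artin and Verdier \cite{AV}, which holds in every characteristic. It says that the nonfree indecomposable reflexive modules over a complete RDP correspond bijectively to the exceptional curves, and that the rank of a module is the coefficient of its curve in the fundamental cycle. For $E_8$, exactly two of these modules have rank two. The module $M$ in the proof below is that of Coxeter's pentagonal frieze \cite{Cox}.

\begin{prop}\label{prop:E8ramified}
Let $p=5$ and $A=W(k)[\sqrt5]$, with $\sigma(\sqrt5)=\sqrt5$. Then $E_8^1$ is $F$-liftable over $A$.
\end{prop}
\begin{proof}
We use Convention \ref{conv:pentagon}. By Proposition \ref{prop:E8} and Corollary \ref{cor:quotient}, it is enough to find a $G$-equivariant $F$-lift of a neighborhood of $Q$ in $\mathcal{Z}_k$.

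\textbf{Step 1: cross-ratios.}
Let $v$ be a section of a $G$-equivariant vector bundle of rank two. Suppose that $[i,j]=g^iv\wedge g^jv$ generates the determinant for all $i\neq j$ in $\Z/5$. Define units
\[
c_i(v)=\frac{[i+1,i+4]\,[i+2,i+3]}{[i+1,i+2]\,[i+3,i+4]}.
\]
Then $g(c_i(v))=c_{i+1}(v)$, and the Pl\"ucker relation gives
\[
c_2(v)c_3(v)=\frac{[1,3][2,4]}{[1,2][3,4]}=1+c_0(v).
\]
So the $c_i(v)$ satisfy the equations of $\mathcal{Z}$.

\textbf{Step 2: two equivariant bundles on $\mathcal{Z}_A$.}
Let $M$ be the module with generators $w_i$, $i\in\Z/5$, and relations $w_{i-1}+x_iw_i+w_{i+1}=0$. Let $G$ act by $gw_i=w_{i+1}$. The module $M$ is generated by $w_0,w_1$, and the five vectors
\[
(1,0),\quad(0,1),\quad(-1,-x_1),\quad(x_2,x_4),\quad(-x_0,-1)
\]
satisfy the relations. Hence $M$ is free with basis $w_0,w_1$. For $v=w_0$, the relations give $[i,i+1]=[0,1]$ and $[i+1,i-1]=x_i[0,1]$. So Step 1 applies, and $c_i(w_0)=x_i$.

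Put $\tau=(1+\sqrt5)/2$. The polynomial $g^2+\tau g+1$ divides $g^5-1$ and reduces to $(g-1)^2$. Let
\[
M'=\sO_{\mathcal{Z}_A}\otimes_AA[g]/(g^2+\tau g+1),
\]
with the diagonal action of $G$. Its reduction comes from a representation over $\F_5$, so $F^*M'_k\cong M'_k$ equivariantly.

\textbf{Step 3: near $Q$, the bundle $F^*M_k$ is isomorphic to $M_k$ or $M'_k$.}
Let $S=\widehat{\sO}_{\mathcal{Z}_k,Q}$. By \'etale descent on the punctured spectrum, finite free $S$-modules with a semilinear action of $G$ are equivalent to reflexive $S^G$-modules. Each of $M_k$, $M'_k$, and $F^*M_k$ has fiber $k[g]/(g-1)^2$ at $Q$. So each gives an indecomposable reflexive $S^G$-module of rank two.

If $M_k$ and $M'_k$ are not isomorphic over $S$, then $F^*M_k$ is isomorphic over $S$ to one of them, by \cite{AV}. If they are isomorphic, then $F^*M_k\cong F^*M'_k\cong M'_k$ over $S$.

The formation of equivariant homomorphisms commutes with completion of the quotient. We can therefore approximate an isomorphism over $S$ by an equivariant homomorphism on $\mathcal{Z}_k$. This is an isomorphism on a $G$-stable affine neighborhood $Z^\circ$ of $Q$.

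\textbf{Step 4: the lift.}
Let $\mathfrak{Z}$ be the open subscheme of the $\pi$-adic completion of $\mathcal{Z}_A$ with special fiber $Z^\circ$. By Step 3, the bundle $F^*M_k|_{Z^\circ}$ lifts to an equivariant bundle on $\mathfrak{Z}$. Lift $F^*w_0$ to a section $v$ of this bundle. Step 1 applies to $v$, and $c_i(v)\equiv x_i^5\bmod\pi$. Hence $\phi(x_i)=c_i(v)$ defines a $\sigma$-linear lift of Frobenius on $\mathfrak{Z}$ that commutes with $G$.
\end{proof}

\subsection{Ramified lifts of $D_N^{\max}$}

From now on we use Convention \ref{conv:D}, and $q=2^e$.

\begin{prop}\label{prop:Dramified}
Let $A=W(k)[\zeta_8]$, with $\sigma(\zeta_8)=\zeta_8$. If $2m$ divides $q$, then $D_N^{\max}$ is $F^e$-liftable over $A$.
\end{prop}
\begin{proof}
We have $t^{q/2}+t^{-q/2}=s^{q/2}+2r$ for some $r\in1+2\Z[s]$. Indeed, $r=1$ for $q=2$, and the general case follows by repeated squaring. Put $h=q/2m$ and
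\[
a=x^h+\sqrt2,\qquad c=t^{q/2}+\sqrt2\,x^h+1-r.
\]
Modulo $\pi$, we have $a\equiv x^h$ and $c\equiv t^{q/2}$. In particular, $c$ is a unit on the $\pi$-adic completion of $\mathcal{D}_A$. Moreover,
\[
c+\iota(c)=s^{q/2}+\sqrt2\,(x^h+y^h)+2=a\,\iota(a).
\]
Define
\[
\phi(t)=-\frac{c}{\iota(c)},\qquad
\phi(x)=\left(\frac{\sqrt{-1}\,a^2t^{q/2}}{c}\right)^{m},\qquad
\phi(y)=\iota(\phi(x)).
\]
These elements reduce to $t^q$, $x^q$, and $y^q$. We compute
\[
\phi(s)=-\frac{(c+\iota(c))^2}{c\,\iota(c)}=-\frac{a^2\iota(a)^2}{c\,\iota(c)},
\]
so $\phi(x)\phi(y)=\phi(s)^m$. Thus $\phi$ is an $F^e$-lift of $\mathcal{D}_k$ over $A$. It commutes with $\iota$, and Corollary \ref{cor:quotient} applies.
\end{proof}

For the converse, we first show that a lift of $S$ carrying a lift of $F^e$ keeps its singularity.

\begin{lem}\label{lem:rigidity}
Let $\tilde S$ be a $\pi$-adically complete flat $A$-algebra with $\tilde S/\pi=S$. Suppose that it has a $\sigma$-linear endomorphism $\phi$ lifting $F^e$. Then
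\[
\tilde S\cong A[[x,y,z]]/(xy-z^{2m}),
\]
and $\Cl(\tilde S)\cong\Z/2m$ is generated by $D=V(x,z)$. The map $\phi$ is finite and injective, and $\phi^*D\sim qD$.
\end{lem}
\begin{proof}
By the Morse lemma in $x,y$ and Weierstrass preparation,
\[
\tilde S\cong A[[x,y,z]]/(xy-f(z)),
\]
where $f$ is monic of degree $2m$ and $f\equiv z^{2m}\bmod\pi$. This is a normal domain of dimension three. The map $\phi$ is finite because it is so modulo $\pi$, and it is then injective for dimension reasons.

Let $K$ be the fraction field of $A$. Extend $\sigma$ to an automorphism of $\overline K$; it preserves the valuation. Let $c_1,\dots,c_{2m}\in\overline K$ be the roots of $f$, counted with multiplicity.

\textbf{Step 1: generators of the class group.}
Let $A'$ be the valuation ring of a finite extension of $K$ containing all $c_i$, and let $\tilde S'=\tilde S\otimes_AA'$. We claim that $\Cl(\tilde S')$ is generated by the divisors $D_i=V(x,z-c_i)$.

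Put $f_j=\prod_{i\leq j}(z-c_i)$. Let $Y\to\Spec\tilde S'$ be the usual simultaneous resolution, that is, the blow-up of the product of the ideals $J_j=(x,f_j)$ for $0<j<2m$. Its charts have coordinates $x/f_{j-1}$ and $f_j/x$ over $A'$, for $1\leq j\leq2m$. So $Y$ is regular, and its special fiber $Y_k$ is the minimal resolution of $\Spec S$.

The line bundles $J_j\sO_{Y_k}$ are dual to the exceptional curves, so they generate $\Pic(Y_k)$ \cite[Theorem 12.1]{Lip}. Since $H^1(Y_k,\sO_{Y_k})=0$ and $\tilde S'$ is complete, the map $\Pic(Y)\to\Pic(Y_k)$ is injective. Hence the $J_j\sO_Y$ generate $\Pic(Y)$, which surjects onto $\Cl(\tilde S')$. Their images are combinations of the $D_i$, and the claim follows.

\textbf{Step 2: the roots coincide.}
Suppose that $c_1\neq c_2$. Let $A''$ be the valuation ring of $K(c_1,\dots,c_{2m})$. Choose $A'$ so that it contains $\sigma^j(A'')$ for $0\leq j\leq2m$. Let $\pi'$ be its uniformizer, and let $a\geq1$ be the $\pi'$-adic valuation of $c_2-c_1$. Let $N_j\in\Cl(\tilde S')$ be the pullback of $D_1-D_2$ under the finite injective map
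\[
\phi^j\otimes\sigma^j\colon\tilde S\otimes_AA''\to\tilde S'.
\]

Let $V$ and $V_b$ be the punctured spectra of $S$ and $\tilde S'/\pi'^b$. The ring $\tilde S'$ is regular along $V$, so there are restriction maps $\Cl(\tilde S')\to\Pic(V_b)$. Since $H^0(V_b,\sO_{V_b})=\tilde S'/\pi'^b$, units lift from $V_a$ to $V_{a+1}$. Therefore
\[
\ker\bigl(\Pic(V_{a+1})\to\Pic(V_a)\bigr)=H^1(V,\sO_V).
\]

For the cover by $\{x\neq0\}$ and $\{y\neq0\}$, the divisor $D_1-D_2$ has transition function $(z-c_1)/(z-c_2)$. Thus $N_j|_{V_{a+1}}$ has transition function
\[
1+\sigma^j(c_2-c_1)\,z^{-q^j}.
\]
It lies in the kernel above, where it is a nonzero multiple of the \v{C}ech class of $z^{-q^j}$.

Write $x=\alpha^{2m}$, $y=\beta^{2m}$, and $z=\alpha\beta$ in characteristic two. The space $H^1(V,\sO_V)$ has a basis consisting of the monomials $\alpha^{-i}\beta^{-l}$ with $i,l>0$ and $i\equiv l\bmod 2m$. So the classes of the $z^{-q^j}$ are linearly independent. It follows that the subgroup $\langle N_0,\dots,N_{2m}\rangle$ surjects onto $(\Z/2)^{2m+1}$. But by Step 1, every subgroup of $\Cl(\tilde S')$ is generated by $2m$ elements. This is a contradiction.

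\textbf{Step 3: conclusion.}
We now have $f=(z-c)^{2m}$. Then $c\in K$, so $c\in\pi A$, and we may assume $c=0$. By Step 1, $\Cl(\tilde S)$ is generated by $D$, and $2mD=\operatorname{div}(x)$. The restriction of $D$ generates $\Cl(S)\cong\Z/2m$. So the restriction map $\Cl(\tilde S)\to\Cl(S)$ is an isomorphism. It identifies $\phi^*$ with $(F^e)^*$, which is multiplication by $q$.
\end{proof}

\begin{prop}\label{prop:Dobstruction}
If the punctured completion of $D_N^{\max}$ is $F^e$-liftable over some $A$, then $2m$ divides $q$.
\end{prop}
\begin{proof}
Pull the lift back to the punctured spectrum of $S$, and apply Proposition \ref{prop:extension} to the toric, hence $F$-pure, ring $S$. We obtain $(\tilde S,\phi)$ as in Lemma \ref{lem:rigidity}, together with an $A$-linear involution $\iota$ that lifts the given one and commutes with $\phi$. Write $\tilde S=A[[x,y,z]]/(xy-z^{2m})$ and $\fp=(x,y,z)$, and put
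\[
\Sigma=\overline K[[x,y,z]]/(xy-z^{2m})=\overline K[[\alpha,\beta]]^{\mu},\qquad\mu=\mu_{2m}(\overline K).
\]
The group $\Cl(\Sigma)\cong\Z/2m$ is generated by $D$. Suppose that $2m\nmid q$.

\textbf{Step 1: passage to the generic fiber.}
The divisor $\phi^*D\sim qD$ is not Cartier at $\fp$. Hence $D$ is not Cartier at the prime $\phi^{-1}(\fp)$. This prime does not contain $\pi$, and the singular locus of $\tilde S$ is $V(\fp)$. So $\phi^{-1}(\fp)=\fp$. We also have $\iota(\fp)=\fp$, since $\iota$ preserves the singular locus.

Thus $\phi$ and $\iota$ induce commuting finite local endomorphisms of $\Sigma$, where $\phi$ is $\sigma$-linear and $\iota$ is $\overline K$-linear. On $\Cl(\Sigma)$, the map $\phi^*$ is multiplication by $q$.

The fixed scheme of $\iota$ in $\Spec\tilde S$ meets the special fiber only at the closed point. So it has dimension at most one. It follows that $\iota$ acts freely on the punctured spectrum $\Sigma^\circ$ of $\Sigma$.

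\textbf{Step 2: the fundamental group.}
Let $T^\circ$ be the punctured spectrum of $\overline K[[\alpha,\beta]]$. It is the universal cover of $\Sigma^\circ/\langle\iota\rangle$, and the Galois group fits into an exact sequence
\[
1\to\mu\to\Gamma\to\langle\iota\rangle\to1.
\]
In characteristic zero the action of $\Gamma$ can be linearized. As it is free on $T^\circ$, every involution in $\Gamma$ acts as $-1$. So $\Gamma$ has only one involution, and it lies in $\mu$.

The self-map of $\Sigma^\circ$ given by $\phi$ lifts to a morphism $\psi\colon T^\circ\to T^\circ$. Since $\phi$ commutes with $\iota$, there is a homomorphism $\theta\colon\Gamma\to\Gamma$ with $\psi\circ\gamma=\theta(\gamma)\circ\psi$. It preserves $\mu$ and induces the identity on $\Gamma/\mu$.

Under the identification $\Cl(\Sigma)=\Hom(\mu,\overline K^\times)$, the map $\phi^*$ sends $\chi$ to $\sigma\circ\chi\circ\theta$. Since $q$ is even, it kills the character of order two. Hence $\theta|_\mu$ is a power map with even exponent.

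Choose $\gamma\in\Gamma\setminus\mu$ whose order is a power of $2$. For large $i$ we have $\theta^i(\gamma)^2=\theta^i(\gamma^2)=1$, while $\theta^i(\gamma)\notin\mu$. This is an involution outside $\mu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
In all the asserted cases, an $F^e$-lift over the stated ring is given by Proposition \ref{prop:Dramified}, or by iterating the $F$-lift from Theorem \ref{thm:A} or Proposition \ref{prop:E8ramified}. It induces a lift of the completion by Remark \ref{rem:functorial} and Proposition \ref{prop:extension}. In the remaining case, Proposition \ref{prop:Dobstruction} shows that neither the singularity nor its completion has a lift.
\end{proof}

\section{Liftability of Frobenius for $F$-pure RDPs}

Table \ref{table} records what Theorems \ref{thm:A} and \ref{thm:B} say about the $F$-pure RDPs. The third column gives the largest $n$ for which the RDP is $F$-liftable over $W_n(k)$, and $v_2$ denotes the $2$-adic valuation.

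\begin{table}[ht]
\caption{Lifts of Frobenius for $F$-pure RDPs}\label{table}
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|l|}
\hline
$p$ & type & largest $n$ & $F^e$ lifts to characteristic $0$\\
\hline\hline
any & strongly $F$-regular & $\infty$ & for all $e$\\
\hline
$2$ & $D_4^1$, $E_6^1$, $E_7^3$, $E_8^4$ & $\infty$ & for all $e$\\
\hline
$2$ & $D_N^{\max}$ $(N\geq5)$ & $v_2(N-4)+2$ & exactly when $2(N-4)\mid2^e$\\
\hline
$3$ & $E_6^1$, $E_7^1$, $E_8^2$ & $\infty$ & for all $e$\\
\hline
$5$ & $E_8^1$ & $1$ & for all $e$\\
\hline
\end{tabular}
\end{table}

\end{document}
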